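\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal differentiable sphere theorem for submanifolds]
{Ricci flow and the optimal differentiable sphere theorem for submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the conjecture that the optimal topological pinching condition $|h|^2<\alpha(n,|H|)$ forces a closed submanifold of the unit sphere to be diffeomorphic to $\Sp^n$. For oriented submanifolds of sufficiently large dimension and arbitrary codimension, we prove this under the condition $|h|^2<\min\{\alpha(n,|H|),\frac n2+\frac{3}{2n}|H|^2\}$. This bound is optimal wherever $|H|^2\ge\frac n2+2$, and within a factor $2$ of optimal everywhere. In dimension three we prove the conjecture in full and classify the equality case.
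\end{abstract}

\maketitle

\section{Introduction}

A basic aim of pinching theory is to recognize the standard sphere from a curvature bound. Let $M^n$ be a connected submanifold immersed in the unit sphere $\Sp^{n+q}$, with second fundamental form $h$ and mean curvature vector $H=\tr h$. Put
\[
\alpha(n,|H|)=n+\frac{n}{2(n-1)}|H|^2-\frac{n-2}{2(n-1)}\sqrt{|H|^4+4(n-1)|H|^2}.
\]
The products $\Sp^{n-1}(r_1)\times\Sp^1(r_2)$ with $r_1^2+r_2^2=1$ and $r_1^2\le\frac{n-1}{n}$ satisfy $|h|^2=\alpha(n,|H|)$, and they realize every value of $|H|$. So no sphere theorem can allow a larger bound. Extending work of Lawson and Simons \cite{LS}, Shiohama and Xu \cite{SX} showed that this bound determines the topology.

\begin{thmA}\label{A}
A closed oriented submanifold $M^n$ $(n\ge4)$ of $\Sp^{n+q}$ with $|h|^2<\alpha(n,|H|)$ is homeomorphic to $\Sp^n$.
\end{thmA}

Xu and Zhao \cite{XZ} obtained a diffeomorphism for $n=4,5,6$. The general problem is the differentiable part of a conjecture of Liu, Xu, Ye and Zhao (see \cite[Conjecture 1]{LX}).

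\begin{conjecture}
A closed submanifold $M^n$ $(n\ge3)$ of $\Sp^{n+q}$ with $|h|^2<\alpha(n,|H|)$ is diffeomorphic to $\Sp^n$.
\end{conjecture}

The conclusion was proved under the condition $|h|^2<2+\frac{|H|^2}{n-1}$ by Gu and Xu \cite{GX} using the Ricci flow, and for $n\ge4$ by Baker \cite{Ba} using the mean curvature flow. Lei and Xu \cite{LX} reached the function $\alpha$ itself for large mean curvature.

\begin{thmA}\label{B}
For $n\ge6$ there is an explicit function $\gamma(n,|H|)\le\alpha(n,|H|)$ such that the mean curvature flow takes every closed submanifold with $|h|^2<\gamma(n,|H|)$ to a round point or a totally geodesic sphere.
\end{thmA}

Here $\gamma=\alpha$ once $|H|^2$ exceeds a threshold asymptotic to $2n^{3/2}$. On the other hand, $\gamma\le2\sqrt{n-1}+\frac{|H|^2}{n-1}$, whereas $\alpha(n,0)=n$. Thus a factor of order $\sqrt n$ is lost for small mean curvature. The later conditions of Pu \cite{Pu} and of Li, Xu and Zhao \cite{LXZ} lose at least this order. The tensorial condition of Chow \cite{Ch} for convergence to a round point admits $|h|^2$ of order $n$ at $H=0$, but only if $h$ is spread over many tangent directions. For minimal submanifolds, the sharp gap $n$ was recently obtained by Ge, Jia and Li \cite{GJL}.

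Our main result removes the dependence of the loss on the dimension.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $M^n$ $(n\ge n_0)$ be a closed oriented submanifold of $\Sp^{n+q}$ satisfying
\begin{equation}\label{pinch}
|h|^2<\min\Big\{\alpha(n,|H|),\ \frac n2+\frac{3}{2n}|H|^2\Big\}.
\end{equation}
Then the normalized Ricci flow deforms the induced metric to a metric of constant positive curvature, and $M$ is diffeomorphic to $\Sp^n$.
\end{theorem}

It follows from \eqref{equiv} below that the minimum in \eqref{pinch} is always at least $\alpha/2$, and that it equals $\alpha$ when $|H|^2\ge\frac{n^2(n-1)}{(2n-3)(n-3)}$. The last number is less than $\frac n2+2$ for $n\ge26$.

\begin{corollary}
A closed oriented submanifold $M^n$ $(n\ge n_0)$ of $\Sp^{n+q}$ is diffeomorphic to $\Sp^n$ in each of the following cases:

\textup{(i)} $|h|^2<\alpha(n,|H|)$ and $|H|^2\ge\frac n2+2$;

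\textup{(ii)} $|h|^2<\frac12\alpha(n,|H|)$.
\end{corollary}

The lower bound in (i) for the averaged mean curvature $|H|/n$ is only about $(2n)^{-1/2}$. For large $n$, condition \eqref{pinch} is weaker than that of Theorem \ref{B} at every value of $|H|$, or equal to it.

Dimension three is not covered by Theorem \ref{A}. There the pinching condition gives positive Ricci curvature, and the difficulty is to determine the fundamental group. We settle this case completely.

\begin{theorem}\label{three}
Let $F:M^3\to\Sp^{3+q}$ be a closed submanifold with $|h|^2\le\alpha(3,|H|)$. Then either $M$ is diffeomorphic to $\Sp^3$, or $F$ is a covering of a product $\Sp^2(r_1)\times\Sp^1(r_2)$ in a totally geodesic $\Sp^4$, where $r_1^2+r_2^2=1$ and $r_1^2\le\frac23$. In particular, the Conjecture holds for $n=3$.
\end{theorem}

Since $\min\alpha(3,\cdot)=2\sqrt2$, this contains the three-dimensional Lawson--Simons conjecture stated in \cite{LX}. For earlier work on the weak inequality, see \cite{Vl}.

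\begin{remark}
We do not prove the whole Conjecture. Our results leave open the dimensions $7\le n<n_0$, and the part of the pinching range excluded by \eqref{pinch}, which lies in $|H|^2<\frac n2+2$. The constant $n_0$ is effective but very large. We make no claim about convergence of the mean curvature flow.
\end{remark}

Under \eqref{pinch}, a sectional curvature can be about $-n/4$ while the average is about $1$. We control such curvature tensors by a new time-dependent family of convex sets. It descends from the quadratic conditions of Huisken \cite{Hu} and Margerin \cite{Ma}, with two changes. As time passes, weight moves from the norm of the traceless Ricci tensor to its smallest eigenvalue. Also, the Weyl tensor is measured from the value towards which the Ricci tensor drives it. Invariant cones allowing a Weyl part of this order in high dimensions were announced by B\"ohm and Wilking in unpublished work.

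For Theorem \ref{three}, we combine Perelman's entropy \cite{Pe}, used in the spirit of \cite{CHI}, with Brendle's logarithmic Sobolev inequality \cite{Br} to get $|\pi_1(M)|\le2$. We then exclude $\mathbb{RP}^3$ by comparing an estimate of Bray, Brendle, Eichmair and Neves \cite{BBEN} with one of Li and Yau \cite{LY}.

\section{Notations and formulas}

Set $\omega=\sqrt{n(n-1)}$ and $\kappa=\frac{n-1}{n-2}$. Let $\mathring h$ be the traceless part of $h$, and put $\phi=|\mathring h|$. Solving a quadratic inequality shows that $|h|^2<\alpha(n,|H|)$ is equivalent to
\begin{equation}\label{equiv}
\phi^2+\frac{n-2}{\omega}|H|\phi<n+\frac{|H|^2}{n},
\end{equation}
and likewise for the weak inequalities. From here to the end of Section 5, $n$ is large and $C$ denotes positive absolute constants.

We regard algebraic curvature tensors as operators on $\Lambda^2\mathbb R^n$, with $|R|^2=\frac14\sum R_{ijkl}^2$. The Weyl part of $R$ is $R_W$. For symmetric matrices $A,B$, let $A_0$ be the traceless part of $A$, and put
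\[
(A\wedge B)(v\wedge w)=\tfrac12(Av\wedge Bw+Bv\wedge Aw),\qquad
(\mathring RA)_{ij}=\sum_{p,q} R_{ipjq}A_{pq}.
\]
Then $|A\wedge B|\le|A||B|$, $(A\wedge\id)_W=0$ and $\ip{\mathring RA}{B}=2\ip{R}{A\wedge B}$. On traceless symmetric matrices we use the product
\[
A*B=-\frac{\omega}{2(n-2)}(AB+BA)_0 .
\]
The trilinear form $\ip{A_1*A_2}{A_3}$ is symmetric, and $|A*B|\le2|A||B|$. For traceless $A$, the tensor $A\wedge A$ has squared norm $\frac12(|A|^4-\tr A^4)$ and Ricci tensor $-A^2$. Since $|R_W|^2=|R|^2-\frac{|\Ric_0|^2}{n-2}-\frac{\scal^2}{2\omega^2}$, we get
\begin{equation}\label{weyl}
2\kappa|(A\wedge A)_W|^2=|A|^4-|A*A|^2 .
\end{equation}
In particular, $|A*A|\le|A|^2$.

We write the Ricci flow as $\partial_tg=-\Ric$. In an evolving orthonormal frame, $\partial_tR=\frac12\Delta R+Q(R)$, where
\begin{equation}\label{Q}
Q(R)_{ijkl}=\sum_{p,q}\big(\tfrac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\big).
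\end{equation}
By the Cauchy--Schwarz inequality, the polarization of $Q$ satisfies $|Q(R_1,R_2)|\le5|R_1||R_2|$. We recall from \cite{Hu,BW} that $\ip{Q(R_1,R_2)}{R_3}$ is symmetric, and that
\[
\Ric(Q(R))=\mathring R\Ric,\qquad Q(R)_W=Q(R_W)+\tfrac1{n-2}(\Ric_0\wedge\Ric_0)_W .
\]
For a tensor of positive scalar curvature we set
\[
k=\frac{\scal}{\omega^2},\qquad Z=\frac{\Ric_0}{\omega k},\qquad W=\frac{R_W}{k},\qquad X=(Z\wedge Z)_W .
\]
A prime will denote $\frac1k\frac{d}{dt}$. With $\Lambda=n-1+|Z|^2$, the equation $\frac{d}{dt}R=Q(R)$ becomes
\begin{equation}\label{ode}
\begin{gathered}
k'=\Lambda k,\qquad Z'=-(1+|Z|^2)Z+2Z*Z+\mathring WZ,\\
W'=-\Lambda W+Q(W)+n\kappa X .
\end{gathered}
\end{equation}

For a unit vector $e$, put $E=E_e=(\id-n\,e\otimes e)/\omega$. This unit matrix is the value of $Z$ on a round cylinder. The operator $A\mapsto E*A$ has eigenvalue $1$ on $E$, eigenvalue $\frac12$ on the matrices $e\otimes v+v\otimes e$ with $v\perp e$, and eigenvalue $-\frac1{n-2}$ on the traceless matrices annihilating $e$. By \eqref{weyl}, $(E\wedge E)_W=0$.

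Define $x=x(Z)=\max_e\ip{Z}{E_e}$. This is a nonnegative convex function of $Z$. A maximizing $e$ is an eigenvector for the smallest eigenvalue of $Z$. For this $e$ we write
\begin{equation}\label{split}
Z=xE+P,\qquad y=|P|,\qquad\text{so that}\quad Pe=0,\quad P\ge-\frac{nx}{\omega}\id .
\end{equation}

\begin{lemma}\label{slack}
Let $0<\delta\le1$ and assume that $N:=x^2+\delta y^2\le1$. Put $S=xE+\delta P$, $U=2(Z\wedge S)_W$ and
\[
G=(1+|Z|^2)N-2\ip{Z*Z}{S}-\kappa\ip XU .
\]
Then

\textup{(i)} $|X|\le(2x+y)y$ and $|U|^2\le\frac{n}{n-1}(1+\delta)^2y^2N$;

\textup{(ii)} $G\ge x^2(1-x)^2+\delta y^2\big(1-\min\{x,y\}\big)^2$.
\end{lemma}

\begin{proof}
(i) The first bound follows from $(E\wedge E)_W=0$. The tensor $U$ is the Weyl part of
\[
-\frac{2n}{\omega}(1+\delta)x\,(e\otimes e)\wedge P+2\delta P\wedge P .
\]
The two terms are orthogonal. Their squared norms are at most $\frac n{n-1}(1+\delta)^2x^2y^2$ and $2\delta^2y^4$. Since $2\delta\le(1+\delta)^2$, the second bound follows.

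(ii) Note that $\ip ZS=N$. Differentiating \eqref{weyl} at $Z$ in the direction $S$ gives $\kappa\ip XU=|Z|^2N-\ip{Z*Z}{Z*S}$. Hence $G=\ip{J}{S-Z*S}$, where $J=Z-Z*Z$. As $S=\delta Z+(1-\delta)xE$, this reads
\begin{equation}\label{GJ}
G=\delta|J|^2+(1-\delta)x\Big((1-x)\ip JE+\frac{\ip JP}{n-2}\Big).
\end{equation}
We compute
\[
\ip JE=x(1-x)+\frac{y^2}{n-2},\qquad
\ip JP=\Big(1+\frac{2x}{n-2}\Big)y^2-\ip{P*P}{P}.
\]
The number $\ip{P*P}{P}=-\frac{\omega}{n-2}\tr P^3$ is at most $y^3$ by \eqref{weyl}, and at most $\frac n{n-2}xy^2$ by \eqref{split}. Thus $\ip JP\ge y^2(1-\min\{x,y\})\ge0$. Now bound $|J|^2$ in \eqref{GJ} from below by the components of $J$ along $E$ and $P$.
\end{proof}

\section{An estimate for the Weyl curvature}

The constant $\frac n2$ in \eqref{pinch} depends on the constant in the next lemma.

\begin{lemma}\label{cubic}
Every algebraic Weyl tensor $W$ satisfies $\ip{Q(W)}{W}\le2|W|^3$.
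\end{lemma}

\begin{proof}
Let $W$ maximize $\ip{Q(W)}{W}$ among Weyl tensors of norm one, and let $\theta$ be the maximum. Since $Q(W)$ is a Weyl tensor, $Q(W)=\theta W$. Restrict $W$ to the orthogonal complement $\mathbb R^m$ of $\{v:W(\cdot,\cdot,\cdot,v)=0\}$. Then the $3$-tensors $\xi^l=(W_{ijkl})_{i,j,k}$, $1\le l\le m$, are linearly independent.

The formula for $\mathring W$ defines a self-adjoint operator on $\mathbb R^m\otimes\mathbb R^m$ which commutes with the flip. Let $L_{ab}$ be this operator acting on the factors $a,b$ of $(\mathbb R^m)^{\otimes3}$, and put $L=L_{12}+L_{13}+L_{23}$. Then $L$ commutes with all permutations of the factors. By the Bianchi identity and \eqref{Q},
\[
(L\xi^l)_{ijk}=\sum_{p,q}(W_{ipjq}W_{pqkl}+W_{ipkq}W_{pjql}+W_{jpkq}W_{ipql})=Q(W)_{ijkl}.
\]
So $L\xi^l=\theta\xi^l$.

Let $\sigma$ be a cyclic permutation of the factors. The tensors $\xi^l$ lie in $\mathcal H=\ker(1+\sigma+\sigma^2)$ and are skew in the first two indices. The map $\sigma-\sigma^2$ is injective on $\mathcal H$, and it sends them to tensors which are symmetric in these indices. Hence $\theta$ has multiplicity at least $2m$ on $\mathcal H$, and
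\[
2m\theta^2\le\tr(L^2|_{\mathcal H})=\tfrac13\tr\big(L^2(2-\sigma-\sigma^2)\big).
\]
Since $W$ is traceless, we have
\begin{gather*}
\tr L_{12}^2=m\sum W_{ipjq}^2=4m,\qquad \tr(L_{12}L_{13})=0,\\
\tr\big(L_{12}^2(\sigma+\sigma^2)\big)=2\sum W_{ipjq}W_{iqjp}=4,\\
\tr\big(L_{12}L_{13}(\sigma+\sigma^2)\big)=\sum W_{ipjk}W_{pjki}+\sum W_{ipji}W_{pkkj}=2 .
\end{gather*}
By symmetry the same values hold for all three squares and all six mixed products. Therefore $2m\theta^2\le\frac13(24m-24)$, which gives $\theta<2$.
\end{proof}

\section{Preservation of curvature pinching}

Fix $\lambda=1.005$. For $0\le t\le\frac1{n-2}$, define $b(t)$ and $\delta(t)$ by
\[
b=5-4\lambda nt,\qquad \frac1{1+\delta}=\frac{10}{17}+\frac14\log\frac5b .
\]
If $n\ge1000$, then $0.97\le b\le5$ and $10^{-3}\le\delta\le\delta(0)=\frac7{10}$. Our pinching function is
\[
\Psi(R,t)=x^2+\delta y^2+\frac k\ell|D|^2,\qquad\text{where}\quad
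D=W-\kappa X,\quad \ell=\frac{n^2}{b}+\sqrt n\,k .
\]
It is locally Lipschitz on $\{k>0\}$. It vanishes on round spheres and equals $1$ on round cylinders.

\begin{lemma}\label{decay}
Let $n$ be sufficiently large. Along a solution of $\frac d{dt}R=Q(R)$ with $k>0$, we have $\Psi'\le-(1-x)^2\Psi$ at almost every time at which $\Psi\le1$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{slack}, and put
\[
d=|D|,\qquad \Gamma=\frac{nk}{\ell},\qquad \mu=\frac{n^2}{b\ell},\qquad u^2=\frac{\Gamma d^2}{n}.
\]
Then $\Psi=N+u^2$ and $|Z|^2\le10^3$. Moreover $0<\mu<1$, $\frac{n}{kb}=\frac\mu\Gamma$ and $1-\mu=\Gamma/\sqrt n$. The definitions give
\begin{equation}\label{par}
\frac{\Gamma'}{\Gamma}=\mu\Lambda-\frac{4\lambda\mu^2}{\Gamma}\le\Lambda-\frac{4\lambda}{\Gamma}+C,
\qquad
\delta'=-\frac{\lambda\mu(1+\delta)^2}{\Gamma}\le-\frac{\lambda(1+\delta)^2}{\Gamma}+\frac{C}{\sqrt n}.
\end{equation}

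We first differentiate $N=(1-\delta)x^2+\delta|Z|^2$. Wherever $x$ is differentiable in time, $x'=\ip{Z'}{E}$. By \eqref{ode} and $W=D+\kappa X$,
\[
N'=2\ip{Z'}{S}+\delta'y^2=-2G+2\ip DU+\delta'y^2 .
\]
Lemma \ref{slack} (i) and Young's inequality give
\[
2\ip DU\le\frac{\lambda(1+\delta)^2}{\Gamma}y^2+\frac{n^2}{n-1}\cdot\frac{Nu^2}{\lambda}.
\]
Together with \eqref{par}, this yields
\begin{equation}\label{Nprime}
N'\le-2G+\frac n\lambda Nu^2+Cu^2+\frac{C}{\sqrt n}y^2 .
\end{equation}

Next, \eqref{ode} implies
\[
D'=-\Lambda D+\kappa(1-|Z|^2)X+Q(D+\kappa X)-2\kappa(Z\wedge Z')_W .
\]
We have $|X|\le Cy$ and $|W|\le d+Cy$. Thus $Z'$ differs from a bounded multiple of $E$ by a matrix of norm at most $C(y+d)$. Since $(E\wedge E)_W=0$, it follows that $|(Z\wedge Z')_W|\le C(y+d)$. Applying Lemma \ref{cubic} to $D$, we get
\[
\ip{D}{D'}\le-\Lambda d^2+2d^3+C(d^2+y^2).
\]
By \eqref{par} and $\Gamma\le\sqrt n$,
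\[
(u^2)'\le u^2\Big(-\Lambda-\frac{4\lambda}{\Gamma}+4d+C\Big)+\frac{C}{\sqrt n}y^2 .
\]
Now $\Lambda\ge n-1$ and
\[
4d-\frac{4\lambda}{\Gamma}\le\frac{\Gamma d^2}{\lambda}=\frac n\lambda u^2\le\frac n\lambda(1-N).
\]
Adding \eqref{Nprime}, we see that the terms $\frac n\lambda Nu^2$ cancel, and
\[
\Psi'\le-2G+\frac{C}{\sqrt n}y^2-\big(n(1-\lambda^{-1})-C\big)u^2 .
\]
Since $(1+\delta)\min\{x,y\}^2\le1$ and $\delta\ge10^{-3}$, Lemma \ref{slack} (ii) gives $G\ge y^2/C$. It also gives $G\ge(1-x)^2N$. Hence $\Psi'\le-G-u^2\le-(1-x)^2\Psi$ for large $n$.
\end{proof}

\begin{lemma}\label{convex}
Let $n$ be sufficiently large and let $\rho,\varepsilon\in(0,1)$. Then the sets
\[
K_t=\big\{R:\ k\ge\tfrac12,\ \Psi(R,t)\le\rho(2k)^{-\varepsilon}\big\}
\]
are closed, convex and $O(n)$-invariant.
\end{lemma}

\begin{proof}
Only convexity needs proof. The matrix $\hat Z=kZ$ is linear in $R$. Put $\hat D=kD=R_W-\frac\kappa k(\hat Z\wedge\hat Z)_W$. The inequality defining $K_t$ is
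\begin{equation}\label{Kt}
\frac{(1-\delta)x(\hat Z)^2+\delta|\hat Z|^2}{k}+\frac{|\hat D|^2}{\ell}\le\rho\,2^{-\varepsilon}k^{1-\varepsilon}.
\end{equation}
The right side is concave, and it is less than $k$. Replace $|\hat D|^2/\ell$ by
\[
\max\big\{2\ip{\hat D}{V}-\ell|V|^2:\ V\text{ a Weyl tensor},\ |V|\le n^{-1/4}\big\}.
\]
The two expressions agree if $|\hat D|\le n^{-1/4}\ell$. Otherwise both exceed $\ell/\sqrt n>k$. So the replacement does not change $K_t$.

For fixed $V$, the new left side of \eqref{Kt} is an affine function of $R$ plus
\[
\frac{(1-\delta)x(\hat Z)^2}{k}+\frac{\delta|\hat Z|^2-2\kappa\ip{\hat Z\wedge\hat Z}{V}}{k}.
\]
The first term is convex. If $2\kappa n^{-1/4}\le10^{-3}$, the second is a nonnegative quadratic form divided by $k$, so it is convex too. A maximum of convex functions is convex, and the lemma follows.
\end{proof}

\begin{theorem}\label{pres}
Let $(M^n,g)$ be a closed Riemannian manifold, with $n$ sufficiently large. Assume that $k\ge\frac{n-2}{n-1}$ and $\Psi(R,0)<1$ everywhere. Then there are constants $\varepsilon\in(0,1)$ and $C_0$, depending on $g$, such that
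\begin{equation}\label{round}
|\Ric_0|+|R_W|\le C_0\,k^{1-\varepsilon/2}
\end{equation}
along the Ricci flow on its maximal interval $[0,T)$.
\end{theorem}

\begin{proof}
From $\partial_tk\ge\frac12\Delta k+(n-1)k^2$ we get $T\le\frac1{n-2}$. So $\Psi$ is defined on $[0,T)$. Choose $\rho<\rho_1<1$ with $\max_M\Psi(R,0)<\rho$. Then choose $\varepsilon>0$ so small that $2n\varepsilon\le(1-\sqrt{\rho_1})^2$ and the initial curvature tensors lie in $K_0$.

Along the ODE, $k$ increases. Wherever $\Psi\le\rho_1$, we have $x\le\sqrt{\rho_1}$ and $\Lambda\le2n$, so Lemma \ref{decay} gives $(k^\varepsilon\Psi)'\le0$ almost everywhere. Hence a solution lying in $K_{t_0}$ at time $t_0$ lies in $K_t$ at later times $t$. The sets $K_t$ are convex by Lemma \ref{convex}, and their space-time track is closed. Hamilton's maximum principle \cite{H86}, in the time-dependent form of \cite{CL}, shows that the curvature of $g(t)$ lies in $K_t$.

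Finally, $\delta\ge10^{-3}$, and $k/\ell$ is bounded below in terms of $n$. Therefore $|Z|+|W|$ is bounded by a constant times $k^{-\varepsilon/2}$.
\end{proof}

\section{Convergence under sharp pinching condition}

\begin{lemma}\label{initial}
Let $n$ be sufficiently large. If $M^n\subset\Sp^{n+q}$ satisfies \eqref{pinch}, then its induced metric has $k\ge\frac{n-2}{n-1}$ and $\Psi(R,0)<1$.
\end{lemma}

\begin{proof}
Choose an orthonormal normal frame with $H=|H|\nu_1$. The Gauss equation $R=\id\wedge\id+\sum_\beta h^\beta\wedge h^\beta$ gives
\[
k=1+\frac{|H|^2}{n^2}-\frac{\phi^2}{\omega^2}.
\]
This is at least $\frac{n-2}{n-1}$ by \eqref{equiv}. If $\phi=0$, then $\Psi=0$. Otherwise put
\[
A_\beta=\frac{\mathring h^\beta}{\phi},\qquad Y=\sum_\beta A_\beta*A_\beta,\qquad
p=\frac{\phi^2}{n\kappa k},\qquad r=\frac{(n-2)|H|\phi}{n\omega k}.
\]
Then $\sum|A_\beta|^2=1$ and $|Y|\le1$, and the Gauss equation gives
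\[
Z=rA_1+pY,\qquad W=n\kappa p\sum_\beta(A_\beta\wedge A_\beta)_W .
\]
Inequality \eqref{equiv} says exactly that $p+r<1$. The second bound in \eqref{pinch} says that $2\phi^2<n+|H|^2/n$, and it implies $p\le\frac12$.

Let $E$ be as in \eqref{split}. Put
\[
a=\ip{A_1}{E},\qquad s=\sqrt{1-a^2},\qquad c=\ip YE,\qquad v=|Y-cE|.
\]
Then $x=ra+pc$ and $y\le rs+pv$. Since $c=\sum\ip{E*A_\beta}{A_\beta}$, the eigenvalues of $E*$ give
\begin{equation}\label{ac}
c\ge a^2-\frac{s^2}{n-2}.
\end{equation}
It follows that $1-c^2\le2(1-c)\le4s^2$. So $v$, $y$ and $\sqrt{1-|Y|^2}$ are all at most $Cs$.

We now estimate the last term of $\Psi$. By \eqref{weyl} and the Cauchy--Schwarz inequality,
\[
\sqrt{2\kappa}\sum_\beta|(A_\beta\wedge A_\beta)_W|\le\Big(1-\big(\textstyle\sum_\beta|A_\beta*A_\beta|\big)^2\Big)^{1/2}\le\sqrt{1-|Y|^2}.
\]
Put $z=np\sqrt{k/\ell}$. The identity $r^2=\frac{(n-2)p|H|^2}{n^2k}$ and $r<1$ give $kp\le p+\frac{k}{n-2}$. At $t=0$ we have $\ell\ge n^2/5$ and $\sqrt{k/\ell}\le n^{-1/4}$. Hence $z^2\le5p^2+2n^{-1/4}z$, and so $z\le\sqrt5\,p+2n^{-1/4}$. Using $|X|\le3y$, we obtain
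\[
\sqrt{k/\ell}\,|D|\le z\sqrt{\tfrac\kappa2(1-|Y|^2)}+Cn^{-1/4}y\le p\sqrt{\tfrac52(1-|Y|^2)}+Cn^{-1/4}s .
\]
Therefore
\begin{equation}\label{Psif}
\Psi(R,0)\le f(r,p)+Cn^{-1/4}s^2,
\end{equation}
where
\[
f(r,p)=(r|a|+p|c|)^2+\tfrac7{10}(rs+pv)^2+\tfrac52p^2(1-c^2-v^2).
\]

The function $f$ is convex, and it is strictly increasing in $r\ge0$. Hence
\[
f(r,p)<f(1-p,p)\le\max\{f(1,0),f(\tfrac12,\tfrac12)\}.
\]
Here $f(1,0)=1-\frac3{10}s^2$. For the other value, use $\frac7{10}(s+v)^2-\frac52v^2\le\frac{35}{36}s^2$ to get
\[
4f(\tfrac12,\tfrac12)\le\tfrac72+2|ac|-\tfrac32c^2-\tfrac1{36}s^2 .
\]
By \eqref{ac}, $2|ac|\le(1+a^2)|c|\le|c|+c^2+\frac{s^2}{n-2}$. Also $|c|-\frac12c^2\le\frac12$. Thus
\[
f(\tfrac12,\tfrac12)\le1-\Big(\frac1{144}-\frac1{4(n-2)}\Big)s^2 .
\]
For large $n$, the error term in \eqref{Psif} is absorbed, and $\Psi(R,0)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
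By Lemma \ref{initial} and Theorem \ref{pres}, the Ricci flow of the induced metric satisfies \eqref{round}. Since $T$ is finite, $k$ is unbounded. Choose points $(o_j,t_j)$ at which $k$ attains its maximum $k_j$ over $M\times[0,t_j]$, with $k_j\to\infty$.

By Perelman's noncollapsing theorem \cite{Pe} and Hamilton's compactness theorem \cite{H95}, a subsequence of $(M,k_jg(t_j),o_j)$ converges smoothly to a complete manifold. By \eqref{round} and Schur's lemma, the limit has constant curvature $1$. It is therefore compact and diffeomorphic to $M$. For large $j$, Huisken's convergence theorem \cite{Hu} applies to $g(t_j)$, so the normalized flow converges. Finally, $M$ is simply connected by Theorem \ref{A}. Hence it is diffeomorphic to $\Sp^n$.
\end{proof}

\section{An estimate for the fundamental group}

From now on, $F:M^3\to\Sp^{3+q}\subset\mathbb R^{4+q}$ is closed and satisfies $|h|^2\le\alpha(3,|H|)$. For a unit tangent vector $e$, put $H_e=H-h(e,e)$.

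\begin{lemma}\label{alg3}
We have $\scal\ge3+\frac12|H|^2$ and
\begin{equation}\label{ric3}
\Ric(e,e)\ge\tfrac12\scal-1-\tfrac14|H_e|^2\ge0 .
\end{equation}
If the middle expression vanishes, then $h$ takes its values in the line of a unit normal $\nu$. The shape operator of $\nu$ equals $\tau\id$ on $e^\perp$ and has eigenvalue $-1/\tau$ on $e$, for some $\tau\ge1/\sqrt2$.
\end{lemma}

\begin{proof}
The Gauss equation gives $\scal=6+|H|^2-|h|^2$, and $\alpha(3,|H|)\le3+\frac12|H|^2$. This proves the first claim. We have $\Ric(e,e)=\frac12\scal-K(e^\perp)$, where $K$ is the sectional curvature. Also $K(e^\perp)\le1+\frac14|H_e|^2$, with equality if $h$ is umbilical on $e^\perp$. This proves the first inequality in \eqref{ric3}.

Next, $|H_e|\le\frac23|H|+\sqrt{2/3}\,\phi$. Hence, by the weak form of \eqref{equiv},
\[
\tfrac12\scal-1-\tfrac14|H_e|^2\ge\tfrac23\Big(3+\tfrac13|H|^2-\tfrac1{\sqrt6}|H|\phi-\phi^2\Big)\ge0 .
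\]
In the case of equality, $\mathring h=(g-3e\otimes e)\xi$ for a normal vector $\xi\ne0$, and $H$ is a nonnegative multiple of $\xi$. So $h$ takes values in the line of $\nu=\xi/|\xi|$, with principal curvatures $\tau,\tau,\tau_1$, where $\tau>\tau_1$ and $2\tau+\tau_1\ge0$. Then $\Ric(e,e)=0$, which means $\tau\tau_1=-1$.
\end{proof}

We use Brendle's inequality \cite[Theorem 1]{Br} in the following form. Let $\Sigma$ be an $m$-dimensional submanifold without boundary, immersed in a Euclidean space, with mean curvature vector $\vec H$. If $w$ is smooth and compactly supported and $\int w^2=1$, then
\begin{equation}\label{lsi}
\int_\Sigma w^2\log w^2\le\frac m2\log\Big(\frac1{2\pi\mathrm e\,m}\int_\Sigma\big(4|\nabla w|^2+|\vec H|^2w^2\big)\Big).
\end{equation}
The theorem in \cite{Br} concerns positive functions on closed submanifolds of any codimension. To deduce \eqref{lsi}, extend a neighborhood of the support of $w$ to a closed immersed submanifold of a larger Euclidean space. Make it embedded by adding small extra coordinates, and apply the theorem to $w^2+\epsilon$. Then pass to the limit and optimize over dilations.

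\begin{lemma}\label{ent}
Let $u>0$ be smooth on $M$ with $\int u^2=1$. Put $\mathcal E=\int u^2\log u^2$ and $I=\int(4|\nabla u|^2+|H|^2u^2)$. Then
\[
2\pi^2\mathrm e^{\mathcal E}\le1.05\,(1+I/6)^{3/2}.
\]
\end{lemma}

\begin{proof}
The four-dimensional cone $(r,o)\mapsto rF(o)$ has mean curvature of length $|H|/r$. We apply \eqref{lsi} on it to
\[
w_0=\sqrt2\,\mathrm e^{-r^2/2}u\qquad\text{and}\qquad w_1=r\,\mathrm e^{-r^2/2}u .
\]
Both have $L^2$ norm one, and they are admissible by cutting off near $r=0$ and $r=\infty$. The left sides of \eqref{lsi} are $\mathcal E+\log2-2$ and $\mathcal E-\frac32-\gamma_0$, where $\gamma_0=0.577\ldots$ is Euler's constant. The integrals on the right are $8+I$ and $6+I/2$. We also apply \eqref{lsi} to $u$ on $M$ itself, where $|\vec H|^2=9+|H|^2$. The three results are
\begin{align*}
2\pi^2\mathrm e^{\mathcal E}&\le(1+I/8)^2,\\
2\pi^2\mathrm e^{\mathcal E}&\le\tfrac98\mathrm e^{\gamma_0-1/2}(1+I/12)^2\le1.22\,(1+I/12)^2,\\
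2\pi^2\mathrm e^{\mathcal E}&\le2\pi^2\big(\tfrac{3}{2\pi\mathrm e}\big)^{3/2}(1+I/9)^{3/2}\le1.46\,(1+I/9)^{3/2}.
\end{align*}
Divide each bound by $(1+I/6)^{3/2}$. The first quotient increases on $[0,4]$ and is less than $1.046$ at $I=4$. The second decreases on $[4,12]$ and is less than $1.01$ at $I=4$. The third decreases on $[12,\infty)$ and is less than $1.01$ at $I=12$.
\end{proof}

\begin{theorem}\label{order}
If $\pi_1(M)$ is finite, then $M$ is diffeomorphic to $\Sp^3$ or $\mathbb{RP}^3$.
\end{theorem}

\begin{proof}
We have $\Ric\ge0$, and the universal cover is compact, so it has no Euclidean factor. By Hamilton \cite{H82,H86}, the Ricci flow has $\Ric>0$ for $t>0$, and after normalization it converges to a metric of constant positive curvature.

For a metric of positive scalar curvature, let
\[
\Theta(g)=\inf_u\Big(\int(4|\nabla u|^2+\scal\,u^2)\Big)^{3/2}\exp\Big(-\int u^2\log u^2\Big),
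\]
where $u>0$ and $\int u^2=1$. Up to an additive constant, $\log\Theta$ is the infimum of Perelman's $\mathcal W$-functional over all test functions and all scales. Hence $\Theta$ is scale invariant and nondecreasing along the Ricci flow \cite[Section 3]{Pe}. Testing with constants and passing to the limit metric, we get
\[
\Theta(g)\le\frac{6^{3/2}\cdot2\pi^2}{|\pi_1(M)|}.
\]
For the induced metric, Lemma \ref{alg3} gives $\int(4|\nabla u|^2+\scal\,u^2)\ge3+I/2$. So Lemma \ref{ent} yields $\Theta(g)\ge3^{3/2}\cdot2\pi^2/1.05$. Therefore $|\pi_1(M)|\le1.05\cdot2\sqrt2<3$.
\end{proof}

\section{Classification under weak pinching condition}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose first that $M$ is diffeomorphic to $\mathbb{RP}^3$. By \cite[Section 2]{BBEN}, there is an embedded projective plane $\Sigma\subset M$ of least area, and it satisfies
\[
\int_\Sigma\big(\Ric(e,e)+|B|^2\big)\le4\pi .
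\]
Here $e$ is a local unit normal and $B$ is the second fundamental form of $\Sigma$ in $M$. Since $\Sigma$ is minimal, $\frac12\scal=\Ric(e,e)+K_\Sigma+\frac12|B|^2$. The Gauss--Bonnet theorem then gives
\[
\int_\Sigma\big(\tfrac12\scal+\tfrac12|B|^2\big)\le6\pi .
\]
Li and Yau \cite{LY} proved that every immersed projective plane in a Euclidean space satisfies $\frac14\int|\vec H|^2\ge6\pi$. For $F|_\Sigma$ we have $|\vec H|^2=4+|H_e|^2$. Using \eqref{ric3}, we get
\[
6\pi\le\int_\Sigma\big(1+\tfrac14|H_e|^2\big)\le\int_\Sigma\tfrac12\scal\le6\pi-\tfrac12\int_\Sigma|B|^2 .
\]
So $B=0$, and the equality case of Lemma \ref{alg3} holds along $\Sigma$. In particular $\Ric(e,e)=0$. Hence $\int_\Sigma K_\Sigma=\int_\Sigma\frac12\scal=6\pi$, which contradicts the Gauss--Bonnet theorem. By Theorem \ref{order}, $M$ is diffeomorphic to $\Sp^3$ whenever $\pi_1(M)$ is finite.

Now suppose that $\pi_1(M)$ is infinite. By the Cheeger--Gromoll splitting theorem, the universal cover carries a parallel unit vector field $e$. Since $\Ric(e,e)=0$, the equality case of Lemma \ref{alg3} holds everywhere. Given a tangent vector $v$, choose a unit vector $w$ orthogonal to $v$ and $e$. As $e$ is parallel, the Codazzi equation gives
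\[
\nabla^\perp_v(\tau\nu)=(\nabla_vh)(w,w)=(\nabla_wh)(v,w)=0 .
\]
Thus $\tau$ is constant and $\nu$ is parallel. The span of $F$, $\nu$ and the tangent space is then a fixed five-dimensional subspace. So $F$ is a hypersurface of a totally geodesic $\Sp^4$ with constant principal curvatures $\tau,\tau,-1/\tau$. It therefore covers $\Sp^2(r_1)\times\Sp^1(r_2)$, with $r_1^2=(1+\tau^2)^{-1}\le\frac23$. These products satisfy $|h|^2=\alpha(3,|H|)$, so the strict inequality excludes them.
\end{proof}

\end{document}
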